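\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\nctimes}{\times^{\mathrm{nc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[The conjugacy problem for semicrossed products]{The conjugacy problem for semicrossed products by lattice ordered abelian semigroups}
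\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the conjugacy problem for Nica-covariant semicrossed products of arbitrary unital C*-algebras by a large class of lattice ordered abelian semigroups. The class contains $\Z_+^n$, $\Q_+$, $\R_+^n$, and the positive cone of every archimedean vector lattice. Two such semicrossed products are isomorphic as algebras if and only if the dynamical systems are cocycle conjugate after a locally constant reparametrization of the semigroup. The isomorphism is not assumed to be continuous, isometric, or to preserve the coefficient algebra. Over $\Z_+$, this shows that algebraic isomorphism is equivalent to outer conjugacy, extending the theorem of Davidson and Katsoulis for commutative coefficients and the theorem of Katsoulis and Ramsey for completely isometric isomorphisms. The classification fails for the lexicographic order on $\Z^2$.
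\end{abstract}

\subjclass[2020]{47L55, 47L65, 46L55, 46H40}
\keywords{semicrossed product, conjugacy problem, cocycle conjugacy, Nica-covariant, lattice ordered group}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Preliminaries}

An action $\alpha$ of an abelian semigroup $P$ on a C*-algebra $A$ gives rise to a non-selfadjoint operator algebra, generated by $A$ and by operators $v_p$ subject to $av_p=v_p\alpha_p(a)$. Two questions about these semicrossed products have guided the subject; see the survey \cite{DFKsurvey}. The first asks for the C*-envelope. For the Nica-covariant semicrossed product $A\nctimes_\alpha P$, Davidson, Fuller, and Kakariadis \cite{DFK} identified the envelope as a full corner of a crossed product when $P=\Z_+^n$, and Humeniuk \cite{Humeniuk} did so for every lattice ordered abelian semigroup. The second is the \emph{conjugacy problem}, for which Arveson \cite{Arveson} introduced these algebras: does the algebra determine the dynamical system? The envelope cannot do this on its own, since an automorphism and its inverse have the same crossed product.

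Work on the conjugacy problem has concentrated on $P=\Z_+$. For commutative $A$, partial results of Arveson and Josephson \cite{AJ}, Peters \cite{Peters}, Hadwin and Hoover \cite{HH}, and Power \cite{Power} led to the theorem of Davidson and Katsoulis \cite{DK} that two systems are conjugate exactly when their semicrossed products are isomorphic as algebras. For noncommutative $A$ the expected invariant is outer conjugacy, and the results concern isometric isomorphisms. Muhly and Solel \cite{MS} treated automorphisms with full Connes spectrum, Davidson and Katsoulis \cite{DKsimple} treated automorphisms of separable simple C*-algebras, and Davidson and Kakariadis \cite{DKak} treated injective and surjective endomorphisms, among others. Katsoulis and Ramsey \cite{KR} then settled the problem for completely isometric isomorphisms and all unital systems. Stable isometric isomorphisms in the commutative case were recently classified in \cite{KMWY}. Beyond $\Z_+$, the closest results we know are those of Arens \cite{Arens}, for $A=\C$ and $P\subseteq\R_+$, and of Power and Solel \cite{PS}, for the related rank two algebras defined by unitary commutation relations.

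As far as we know, the problem for algebraic isomorphisms and general coefficients has remained open even over $\Z_+$, and no general classification was available over the other semigroups of \cite{DFK,Humeniuk}. There are three difficulties. An algebraic isomorphism need not preserve the coefficient algebra or extend to the envelope. In higher rank it might mix the coordinate directions. For a semigroup such as $\Q_+$, the ideal spanned by the monomials of positive degree is equal to its own square, so the $2\times2$ triangular representations used in \cite{DK} carry no information about the action.

\subsection{Main Results}

We work with archimedean lattice ordered groups of the form $\Z^n\oplus G_0$, where $G_0$ is almost divisible, and call these \emph{admissible} (Definition \ref{def:admissible}). Finite direct sums of subgroups of $\R$ are admissible, as are all archimedean vector lattices. For unital C*-dynamical systems $(A,\alpha,P)$ and $(B,\beta,Q)$ over admissible groups, we prove (Theorem \ref{thm:main}) that
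\[
A\nctimes_\alpha P\cong B\nctimes_\beta Q\quad\text{as algebras}
\]
if and only if $\alpha$ is cocycle conjugate to a \emph{reparametrization} of $\beta$. A reparametrization replaces $\beta_q$ by $\beta_{\sigma(p)}$, where the isomorphism $\sigma:P\to Q$ may vary over invariant pieces of $B$. In particular, the algebra determines the semigroup, and algebraically isomorphic semicrossed products are completely isometrically isomorphic. If $\beta$ is minimal, a single $\sigma$ suffices (Corollary \ref{cor:minimal}). Over $\Z_+$, the invariant is outer conjugacy (Corollary \ref{cor:Z}).

The idea of the proof is that an isomorphism puts two gauge actions on one algebra, and that it can be corrected until they commute. In the divisible directions, an infinite order vanishing argument shows that each action preserves the monomial ideals of the other. In the discrete directions, a spectral radius estimate produces a M\"obius transformation that aligns the two structures to order zero. After linearization, the boundedness of the isomorphism prevents distinct directions from mixing.

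Several tools are borrowed. Automatic continuity is proved by the method of \cite{DHK,DK}. Operator M\"obius transformations were used for the isometric problem in \cite{KR}. The vanishing argument is in the spirit of Seidenberg's work on ideals preserved by derivations \cite{Seidenberg}, the linearization is a version of the classical averaging of Cartan and Bochner, and the passage from invertible to unitary cocycles adapts the polar decomposition of isomorphisms of C*-algebras \cite{Gardner,Okayasu}.

\subsection{Structure of This Paper}

Section \ref{sec:background} fixes notation and records the results we quote. In Section \ref{sec:main} we state the classification and prove it for isomorphisms under which the gauge actions commute. Section \ref{sec:straightening} shows that every isomorphism can be replaced by one of this kind. Section \ref{sec:Zn} makes the invariant explicit for $\Z_+^n$. In Section \ref{sec:applications} we treat minimal systems and C*-envelopes, and show that the archimedean hypothesis cannot be dropped.

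\section{Background}\label{sec:background}

All groups are abelian and discrete. All C*-algebras are unital and nonzero. A \textbf{system} $(A,\alpha,P)$ is an action of a semigroup $P$ on a C*-algebra $A$ by unital $\ast$-endomorphisms, which need not be injective or surjective. The spectral radius is written $r(\cdot)$.

A \textbf{lattice ordered group} $(G,P)$ is a group with a translation invariant lattice order whose positive cone is $P$. In such a group, $Ng\ge0$ for some $N\ge1$ implies $g\ge0$. The group is \textbf{archimedean} if $Ng\le h$ for all $N\ge1$ implies $g\le0$.

\begin{defn}\label{def:admissible}
A lattice ordered group $(G_0,P_0)$ is \textbf{almost divisible} if for each $p\in P_0$ and $N\ge1$ there is $s\in P_0$ with $Ns\le p\le(N+1)s$. A nonzero archimedean lattice ordered group is \textbf{admissible} if it has the form
\[
(G,P)=(\Z^n\oplus G_0,\ \Z_+^n\oplus P_0)
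\]
with $(G_0,P_0)$ almost divisible. We allow $n=0$ or $G_0=\{0\}$.
\end{defn}

\begin{eg}
Dense subgroups of $\R$ are almost divisible, as are direct sums of these and all vector lattices. So finite direct sums of subgroups of $\R$ are admissible, and so are $C(X,\R)$ and the real $L^p$ spaces. By \cite{Conrad}, every archimedean lattice ordered group of finite rank is a finite direct sum of subgroups of $\R$.
\end{eg}

Let $(G,P)$ be admissible. We call the standard generators $\mathbf{j}$ of $\Z_+^n$ the \textbf{atoms}. For $p\in P$, let $p^0$ be its component in $P_0$, and let $|p|$ be the sum of its $n$ integer coordinates. Almost divisibility shows that, for $k\ge 1$,
\begin{equation}\label{eq:sums}
p\text{ is a sum of $k$ nonzero elements of }P\iff |p|\ge k\ \text{ or }\ p^0\ne0.
\end{equation}

Given a system $(A,\alpha,P)$, let $A[P]=\bigoplus_{p\in P}v_pA$ be the algebra with relations $v_pv_q=v_{p+q}$, $v_0=1$, and $av_p=v_p\alpha_p(a)$. We abbreviate $v_j=v_{\mathbf j}$ and $\alpha_j=\alpha_{\mathbf j}$. A \textbf{Nica-covariant pair} consists of a $\ast$-representation $\pi$ of $A$ and a contractive representation $T$ of $P$, with $\pi(a)T_p=T_p\pi(\alpha_p(a))$, and with $T_pT_q^\ast=T_q^\ast T_p$ whenever $p\wedge q=0$. The \textbf{semicrossed product}
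\[
\calT=A\nctimes_\alpha P
\]
is the completion of $A[P]$ that is universal for these pairs. The \textbf{Fock module} is the Hilbert $A$-module completion of $A[P]$ for $\langle v_pa,v_qb\rangle=\delta_{p,q}a^\ast b$. Left multiplication on it represents $\calT$ completely isometrically, by \cite[Theorem 4.2.9]{DFK} and \cite{Li}; see \cite[Section 2]{Humeniuk}. There the $v_p$ are Nica-covariant isometries, so $\|v_px\|=\|x\|$ for $x\in\calT$.

A \textbf{semicharacter} is a unital homomorphism $\chi$ from $P$ to the multiplicative semigroup $\overline{\D}$. By universality it defines a contractive endomorphism of $\calT$,
\[
\gamma_\chi(v_pa)=\chi(p)v_pa.
\]
For fixed $x$, the map $\chi\mapsto\gamma_\chi(x)$ is norm continuous for pointwise convergence of $\chi$. For $\zeta\in\overline\D$, we write $\gamma_\zeta$ for the endomorphism given by $\chi(p)=\zeta^{|p|}$, with $0^0=1$. Restricting to $\chi\in\widehat G$ gives the \textbf{gauge action}. Its Fourier projections $E_p:\calT\to v_pA$ are contractive, and each $x$ lies in the closed span of the $E_p(x)$. The map $E=E_0$ is a homomorphism onto $A$, and we put $\calI=\ker E$.

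The following facts are immediate from this Fourier theory. The subspace $v_p\calT$ is a closed two-sided ideal, consisting of the elements with Fourier support in $p+P$. Also $\calI v_p\subseteq v_p\calI$. Since $G$ is archimedean,
\begin{equation}\label{eq:pure}
\bigcap_{N\ge1}v_{Np}\calT=\{0\}\qquad(p\ne0).
\end{equation}
Let $\calI^k$ be the closed span of the $k$-fold products from $\calI$, with $\calI^0=\calT$. For $k\ge1$ it is the closed span of the $v_pA$ with $p$ as in \eqref{eq:sums}. So $\calI^\infty=\bigcap_k\calI^k$ is the closed span of the $v_pA$ with $p^0\ne0$.

We will quote five standard results.
\begin{itemize}
\item[(Q1)] Every submultiplicative norm on a commutative C*-algebra dominates the C*-norm \cite{Kaplansky}. Hence a bounded injective homomorphism $\phi$ from a C*-algebra to a Banach algebra satisfies $\|a\|\le\|\phi\|\,\|\phi(a)\|$, because $\|a\|^2\le\|\phi(a^\ast a)\|$. In particular $\phi$ preserves the spectral radius.
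\item[(Q2)] An algebra isomorphism between C*-algebras has the form $a\mapsto SaS^{-1}$, for a bounded invertible $S$, in suitable faithful $\ast$-representations \cite{Gardner}.
\item[(Q3)] Let $\Phi:X\to Y$ be a linear map of Banach spaces, and let $\mathfrak S$ be the closed subspace of all limits of sequences $\Phi(x_k)$ with $x_k\to0$. If $T,R$ are bounded operators with $\Phi T=R\Phi$, then the sequence $\overline{R^N\mathfrak S}$ is eventually constant \cite[Lemma 1.6]{Sinclair}.
\item[(Q4)] The positive homomorphisms to $\R$ separate the points of an archimedean ordered group with an order unit \cite[Theorem 4.14]{Goodearl}.
\item[(Q5)] If $c$ is an element of a C*-algebra with $\|c\|<1$, then
\[
M_c(x)=(1-cc^\ast)^{-1/2}(x-c)(1-c^\ast x)^{-1}(1-c^\ast c)^{1/2}
\]
is a bijection of the closed unit ball, with inverse $M_{-c}$ \cite{Harris}.
\end{itemize}

Now let $(B,\beta,Q)$ be a second system, over an admissible group
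\[
(H,Q)=(\Z^m\oplus H_0,\ \Z_+^m\oplus Q_0).
\]
We write $w_q$ for the generators of $B\nctimes_\beta Q$, and use primes for the other objects attached to it: $\gamma'$, $E'_q$, $E'$, $\calI'$.

\begin{lem}\label{lem:continuity}
Every algebra isomorphism $\Phi:A\nctimes_\alpha P\to B\nctimes_\beta Q$ is bounded.
\end{lem}

\begin{proof}
Fix $q\ne0$, and apply (Q3) to left multiplication by $\Phi^{-1}(w_q)$ and by $w_q$. As the latter is isometric, $w_q^N\mathfrak S=w_q^{N+1}\mathfrak S$ for some $N$, and so $\mathfrak S=w_q\mathfrak S$. By \eqref{eq:pure}, $\mathfrak S=\{0\}$, and the closed graph theorem applies.
\end{proof}

Given such a $\Phi$, we use it to identify the two algebras with a single algebra $\calT$, which carries two equivalent norms. We use the norm of $A\nctimes_\alpha P$, and write $C\ge1$ for constants depending only on $\Phi$. Thus $\|\gamma'_\eta\|\le C$ for all semicharacters $\eta$ of $Q$, and left multiplication by $w_q$ is bounded below. The hypotheses are symmetric, so each statement below also holds with the two systems interchanged.

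\section{Main Results}\label{sec:main}

\begin{defn}\label{def:cocycle}
Two systems $(A,\alpha,P)$ and $(B,\beta,P)$ are \textbf{cocycle conjugate} if there are a $\ast$-isomorphism $\theta:A\to B$ and unitaries $u_p\in B$ such that
\begin{equation}\label{eq:cocycle}
u_p\,\theta(\alpha_p(a))=\beta_p(\theta(a))\,u_p,\qquad u_{p+p'}=\beta_{p'}(u_p)\,u_{p'}.
\end{equation}
\end{defn}

\begin{defn}\label{def:reparam}
A \textbf{reparametrization} of $(B,\beta,Q)$ by $P$ is a matrix $f=(f_{p,q})_{p\in P,\,q\in Q}$ of projections in $B$ such that
\begin{itemize}
\item[(R1)] $f_{p,q}$ is fixed by the action $\beta$, and commutes with $\beta_q(B)$;
\item[(R2)] every row and every column has finitely many nonzero entries, and sums to $1$;
\item[(R3)] $f_{p,q}f_{p',q'}\le f_{p+p',q+q'}$.
\end{itemize}
The \textbf{reparametrized action} of $P$ on $B$ is
\[
\beta^f_p(b)=\sum_{q\in Q}f_{p,q}\,\beta_q(b).
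\]
\end{defn}

By (R1) the $f_{p,q}$ commute, so they generate a commutative C*-algebra $C(\Omega)$. Conditions (R2) and (R3) say that each $\omega\in\Omega$ determines a semigroup isomorphism $\sigma_\omega:P\to Q$, with $f_{p,q}$ the indicator function of $\{\omega:\sigma_\omega(p)=q\}$. It follows that $\beta^f$ is an action by unital $\ast$-endomorphisms. When $\Omega$ is a point, $\beta^f_p=\beta_{\sigma(p)}$. In $B[Q]$, the elements $w^f_p=\sum_qw_qf_{p,q}$ satisfy
\begin{equation}\label{eq:wf}
w^f_pw^f_{p'}=w^f_{p+p'},\qquad bw^f_p=w^f_p\beta^f_p(b),\qquad\langle w^f_pb,w^f_{p'}b'\rangle=\delta_{p,p'}b^\ast b'.
\end{equation}

\begin{thm}\label{thm:main}
Let $(A,\alpha,P)$ and $(B,\beta,Q)$ be unital C*-dynamical systems over admissible lattice ordered groups. The following are equivalent.
\begin{itemize}
\item[(i)] $A\nctimes_\alpha P$ and $B\nctimes_\beta Q$ are isomorphic as complex algebras.
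\item[(ii)] $A\nctimes_\alpha P$ and $B\nctimes_\beta Q$ are completely isometrically isomorphic.
\item[(iii)] $\alpha$ is cocycle conjugate to $\beta^f$ for some reparametrization $f$.
\end{itemize}
In this case $P\cong Q$.
\end{thm}

The substance is that (i) implies (iii). We first prove this for isomorphisms of a special kind.

\begin{defn}\label{def:bigraded}
An isomorphism is \textbf{bigraded} if, after the identification, $A=B$ as subalgebras of $\calT$, and the gauge actions of $\widehat G$ and $\widehat H$ commute.
\end{defn}

The two involutions on $A=B$ may still differ. Suppose that we have a bigraded isomorphism, and put
\[
X_p=v_pA,\qquad X_{p,q}=v_pA\cap w_qB.
\]
Then $X_{0,q}$ and $X_{p,0}$ vanish for $p,q\ne0$. Each $E'_q$ restricts to an idempotent $A$-bimodule map on $X_p$. Therefore
\[
E'_q(v_pa)=v_pe_{p,q}a,\qquad X_{p,q}=v_pe_{p,q}A,
\]
where, for fixed $p$, the $e_{p,q}$ are orthogonal idempotents commuting with $\alpha_p(A)$. Their closed span contains $1$, so some finite linear combination is invertible. Hence only finitely many are nonzero, and they sum to $1$. By this and symmetry, the sets
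\[
S_p=\{q:X_{p,q}\ne0\},\qquad S'_q=\{p:X_{p,q}\ne0\}
\]
are finite. Products of subspaces below denote linear spans. We have
\begin{equation}\label{eq:product}
X_{p,q}X_{p',q'}=v_{p+p'}\,\alpha_{p'}(e_{p,q})\,e_{p',q'}\,A,
\end{equation}
and for fixed $p,p'$ the idempotents $\alpha_{p'}(e_{p,q})e_{p',q'}$ are orthogonal with sum $1$. This gives the first of the following formulas, and the second follows by symmetry:
\begin{align}
X_{p+p',t}&=\bigoplus_{q+q'=t}X_{p,q}X_{p',q'},\label{eq:splitP}\\
X_{s,q+q'}&=\bigoplus_{p+p'=s}X_{p,q}X_{p',q'}.\label{eq:splitQ}
\end{align}
By \eqref{eq:splitQ},
\begin{equation}\label{eq:below}
\text{if $t\in S_s$ and $0\le g\le t$, then $s$ dominates an element of $S'_g$.}
\end{equation}
Also by \eqref{eq:splitQ} and \eqref{eq:sums}, $S_{\mathbf j}$ consists of atoms of $Q$. Likewise $S'_{\mathbf l}$ consists of atoms of $P$.

\begin{lem}\label{lem:fixed}
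Each $e_{p,q}$ is an $\alpha$-fixed projection in $A$.
\end{lem}

\begin{proof}
We begin with a criterion: \emph{if addition is injective on $S_p\times S_s$, then $\alpha_s(e_{p,q})=e_{p,q}$ for all $q$.} Indeed, applying \eqref{eq:splitP} in both orders gives, for $q\in S_p$,
\[
X_{p,q}X_s=\bigoplus_{t\in S_s}X_{p+s,q+t}=X_sX_{p,q}.
\]
That is, $\alpha_s(e_{p,q})A=e_{p,q}A$. Two partitions of $1$ into orthogonal idempotents that generate the same right ideals are equal.

Suppose first that $s\in P_0$, and fix $p\in P$. Let $F$ be the union of the sets $S'_g$, as $g$ runs over the nonzero elements $(q-q')\vee0$ with $q,q'\in S_p$. This is a finite subset of $P\setminus\{0\}$. Call $s'\in P$ \emph{small} if it dominates no element of $F$. For small $s'$, addition is injective on $S_p\times S_{s'}$. Otherwise $q+t=q'+t'$ with $g=(q-q')\vee0\ne0$, after interchanging the two pairs if necessary. Then $g\le t'$, contrary to \eqref{eq:below}. Now choose $s_N$ with $Ns_N\le s\le(N+1)s_N$. Since $G$ is archimedean, $s_N$ is small for large $N$, and so is $s-Ns_N\le s_N$. Thus $s$ is a sum of small elements, and $\alpha_s(e_{p,q})=e_{p,q}$.

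Suppose next that $s$ is an atom and $p\in P_0$. By \eqref{eq:below}, no element of $S_p$ dominates an atom, so $S_p\subseteq Q_0$. As $S_s\subseteq\Z^m_+$, the criterion applies.

Finally we treat two atoms. Write $X_{jl}$ and $e_{jl}$ for $X_{\mathbf j,\mathbf l}$ and $e_{\mathbf j,\mathbf l}$, and let $l\ne l'$. The space $X_{2\mathbf j,\mathbf l+\mathbf l'}$ equals $X_{jl}X_{jl'}\oplus X_{jl'}X_{jl}$ by \eqref{eq:splitP}, and equals $X_{jl'}X_{jl}$ by \eqref{eq:splitQ}. With symmetry, we get
\begin{equation}\label{eq:zero}
X_{jl}X_{jl'}=0\quad(l\ne l'),\qquad X_{jl}X_{kl}=0\quad(j\ne k).
\end{equation}
By \eqref{eq:product}, $\alpha_j(e_{jl})e_{jl'}=0$ for $l\ne l'$. Summing over $l'$ and over $l$ gives
\begin{equation}\label{eq:summing}
\alpha_j(e_{jl})=\alpha_j(e_{jl})e_{jl}=e_{jl}.
\end{equation}
Now let $k\ne j$ and $l\ne l'$. The space $X_{jl}X_{kh}X_{jl'}$ lies in $X_{\mathbf j}X_{\mathbf j}X_{\mathbf k}$. By \eqref{eq:zero}, each $Q$-degree occurring in the latter has a coordinate at least $2$. So the space vanishes unless $h\in\{l,l'\}$, and in that case it vanishes by \eqref{eq:zero}. Hence $X_{jl}X_{\mathbf k}X_{jl'}=0$, which by \eqref{eq:summing} says that $\alpha_k(e_{jl})e_{jl'}=0$. Summing as before, $\alpha_k(e_{jl})=e_{jl}$.

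The atoms and $P_0$ generate $P$, and \eqref{eq:product} and \eqref{eq:splitP} give
\begin{equation}\label{eq:convolution}
e_{p+p',t}=\sum_{q+q'=t}\alpha_{p'}(e_{p,q})e_{p',q'}.
\end{equation}
So every $e_{p,q}$ is $\alpha$-fixed. It then commutes with $\alpha_p(e_{p,q}^\ast)=e_{p,q}^\ast$, and a normal idempotent is a projection.
\end{proof}

\begin{prop}\label{prop:reparam}
Suppose there is a bigraded isomorphism. Then there are a reparametrization $f$, an algebra isomorphism $\theta:A\to B$, and invertible elements $u_p\in B$ which satisfy \eqref{eq:cocycle} with $\beta^f$ in place of $\beta$.
\end{prop}

\begin{proof}
Define $f_{p,q}\in B$ by $E_p(w_q)=w_qf_{p,q}$, so that $X_{p,q}=w_qf_{p,q}B$. By the symmetric forms of Lemma \ref{lem:fixed} and \eqref{eq:convolution}, these are projections for the involution of $B$, they satisfy (R1) and (R3), and $\sum_pf_{p,q}=1$. Rows and columns are finite. It remains to show that $\sum_qf_{p,q}=1$.

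If $q\ne q'$, then $X_{p,q}X_{p,q'}=v_{2p}e_{p,q}e_{p,q'}A=0$. This space contains
\[
(w_qf_{p,q})(w_{q'}f_{p,q'})=w_{q+q'}f_{p,q}f_{p,q'},
\]
so $f_{p,q}f_{p,q'}=0$. Put $g=1-\sum_qf_{p,q}$ and $t=\sum_{q\in S_p}q$. Then $g$ commutes with $\beta_t(B)$. Writing $v_p=\sum_qw_qf_{p,q}b_q$ with $b_q\in B$, we find
\[
v_pw_tg=\sum_qw_{q+t}f_{p,q}\,g\,\beta_t(b_q)=0.
\]
Cancelling $v_p$ and $w_t$ gives $g=0$.

Now $v_pA=\bigoplus_qw_qf_{p,q}B=w^f_pB$. Both $v_p$ and $w_p^f$ are free generators of this right module, so $v_p=w^f_pu_p$ with $u_p$ invertible. Let $\theta$ be the identification of $A$ with $B$. By \eqref{eq:wf}, the relations $av_p=v_p\alpha_p(a)$ and $v_pv_{p'}=v_{p+p'}$ become \eqref{eq:cocycle}.
\end{proof}

\begin{prop}\label{prop:polar}
Let $(A,\alpha,P)$ and $(B,\beta,P)$ be systems. If \eqref{eq:cocycle} holds for an algebra isomorphism $\theta$ and invertible elements $u_p$, then the systems are cocycle conjugate.
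\end{prop}

\begin{proof}
Such pairs $(\theta,u)$ correspond exactly to graded isomorphisms $\Phi:A[P]\to B[P]$, via $\Phi(v_pa)=w_pu_p\theta(a)$. For each $p$, define an isomorphism $L_p(\Phi):M_2(A)\to M_2(B)$ by
\[
L_p(\Phi)\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}
=\begin{pmatrix}u_p\theta(a_{11})u_p^{-1}&u_p\theta(a_{12})\\ \theta(a_{21})u_p^{-1}&\theta(a_{22})\end{pmatrix}.
\]
The two corners in the second column carry the restrictions of $\Phi$ to $v_pA$ and to $A$. The assignment $L_p$ respects composition, and $(\theta,u)$ is a cocycle conjugacy exactly when every $L_p(\Phi)$ preserves adjoints.

Taking adjoints in \eqref{eq:cocycle} shows that $a\mapsto\theta(a^\ast)^\ast$ and $(u_p^\ast)^{-1}$ define another graded isomorphism $\Phi^\dagger$. It satisfies $L_p(\Phi^\dagger)(x)=L_p(\Phi)(x^\ast)^\ast$. Let $\Delta=(\Phi^\dagger)^{-1}\Phi$.

Fix $p$. By (Q2) we may assume that $M_2(A)\subseteq B(\calH)$ and $L_p(\Phi)=\Ad S$, where $\Ad S(x)=SxS^{-1}$. Then $L_p(\Delta)$ is the restriction of $\Ad(S^\ast S)$. As an operator on $B(\calH)$, this has spectrum in a compact interval of $(0,\infty)$, and its principal square root is $\Ad|S|$. By Runge's theorem, its square root, its logarithm, and its resolvents off that interval are norm limits of polynomials in it. They therefore preserve $M_2(A)$ and each of its corners. In particular $\Delta|_{v_pA}=e^{\delta_p}$, where the principal logarithm $\delta_p$ is bounded and has real spectrum. Define $R$ on $A[P]$ by $R|_{v_pA}=e^{\delta_p/2}$.

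We claim that $R$ is multiplicative. On the Banach space of bounded bilinear maps $b:v_pA\times v_{p'}A\to v_{p+p'}A$, consider the operator
\[
Db=\delta_{p+p'}\circ b-b(\delta_p\,\cdot\,,\,\cdot\,)-b(\,\cdot\,,\delta_{p'}\,\cdot\,).
\]
It is a sum of three commuting operators with real spectra, so it has real spectrum. As $\Delta$ is multiplicative, $e^D$ fixes the multiplication map $b_0$. The function $(e^z-1)/z$ has no real zeros, so $Db_0=0$. Hence $e^{D/2}b_0=b_0$, which is the claim.

The automorphisms $L_p(R)$ and $\Ad|S|$ of $M_2(A)$ agree on the second column, and so they are equal. Therefore $L_p(\Phi R^{-1})=\Ad(S|S|^{-1})$, which preserves adjoints. As $R$ does not depend on $p$, the graded isomorphism $\Phi R^{-1}$ is a cocycle conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). By Theorem \ref{thm:straight} below there is a bigraded isomorphism, so Propositions \ref{prop:reparam} and \ref{prop:polar} give (iii). Any $\sigma_\omega$ is then an isomorphism $P\cong Q$.

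Assume (iii). By \eqref{eq:cocycle} and \eqref{eq:wf}, the map $\Phi(v_pa)=w^f_pu_p\theta(a)$ is a homomorphism $A[P]\to B[Q]$ with $\langle\Phi x,\Phi y\rangle=\theta(\langle x,y\rangle)$. It is onto, because $w_qb=\sum_pw^f_pf_{p,q}b$. So it extends to a unitary between the Fock modules, over $\theta$, which intertwines left multiplication by $x$ and by $\Phi(x)$. This gives (ii), and (ii) clearly implies (i).
\end{proof}

\section{Straightening an Isomorphism}\label{sec:straightening}

Throughout this section, both groups are admissible, and the two semicrossed products are identified with $\calT$ by an algebra isomorphism $\Phi$.

\begin{thm}\label{thm:straight}
There is a bounded automorphism $\Xi$ of $A\nctimes_\alpha P$ such that $\Phi\circ\Xi$ is bigraded.
\end{thm}

We divide the proof into lemmas. The first shows that the divisible directions are rigid.

\begin{lem}\label{lem:divisible}
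For $q\in Q_0$ and $\chi\in\widehat G$, we have $\gamma_\chi(w_q\calT)=w_q\calT$.
\end{lem}

\begin{proof}
It is enough to show that $\gamma_\chi(w_q)\in w_q\calT$ for all $\chi$. Fix $N_0\ge1$, choose $s_0$ with $N_0s_0\le q\le(N_0+1)s_0$, and put $q'=q-s_0$. We will prove that
\begin{equation}\label{eq:almost}
\gamma_\chi(w_q)\in w_{q'}\calT.
\end{equation}
This suffices. Indeed, if $E'_t\gamma_\chi(w_q)\ne0$, then \eqref{eq:almost} gives $N_0(q-t)\le N_0s_0\le q$ for every $N_0$, and so $t\ge q$.

Given $k\ge1$, choose $N\ge k(N_0+1)$ and $s$ with $Ns\le q\le(N+1)s$. Then $Nks\le kq\le Ns_0$, so $ks\le s_0$. Splitting $q$ into $N$ copies of $s$ and the remainder $q-Ns\le s$, we obtain a decomposition
\begin{equation}\label{eq:pieces}
q=q_1+\dots+q_{N+1}
\end{equation}
in which deleting any $k$ or fewer terms leaves a sum at least $q'$.

For nonzero $o\in P$, let $P_o$ be the set of $p\in P$ dominated by a multiple of $o$. Let $G_o=P_o-P_o$, and let $\calT_o$ be the closed span of the $v_pA$ with $p\in P_o$. Let $\lambda:G_o\to\R$ be a positive homomorphism. For $\operatorname{Im}z\ge0$, the function equal to $e^{iz\lambda}$ on $P_o$ and to $0$ elsewhere is a semicharacter. It defines a contractive homomorphism $\phi_z:\calT\to\calT_o$ with dense range. For each $x$, the function $z\mapsto\phi_z(x)$ is continuous on the closed half-plane and holomorphic inside.

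Fix $z$ with $\operatorname{Im}z>0$, and let $\calJ_t$ be the closure of $\phi_z(w_t\calT)$. As $\phi_z$ has dense range, these are two-sided ideals of $\calT_o$. They decrease with $t$, and $\calJ_t\calJ_{t'}\subseteq\calJ_{t+t'}$. Apply the Leibniz rule to the product $\phi_z(w_{q_1})\cdots\phi_z(w_{q_{N+1}})$ from \eqref{eq:pieces}. In each term of the $k$th derivative, at most $k$ factors are differentiated, so the term lies in $\calJ_{q'}$. Thus the function $z'\mapsto\phi_{z'}(w_q)+\calJ_{q'}$ vanishes to infinite order at $z$, and hence identically. In particular,
\begin{equation}\label{eq:interior}
\phi_1(w_q)\in\overline{\phi_z(w_{q'})\calT_o}\qquad\text{whenever }\operatorname{Im}z>0.
\end{equation}

We now pass to the limit. Choose $\kappa>0$ with $\|w_{q'}x\|\ge\kappa\|x\|$ for all $x$, and let $0<\varepsilon<\kappa/2$. Take $o$ so large that $\phi_0$, which does not depend on $\lambda$, moves $w_q$ and $w_{q'}$ by less than $\varepsilon$. The characters $e^{i\lambda}$, for positive $\lambda$, form a subsemigroup of the compact group $\widehat{G_o}$. Its closure is a subgroup, which separates points by (Q4), and so is all of $\widehat{G_o}$. Hence we can choose $\lambda$ with $\|\phi_1(w_q)-\gamma_\chi\phi_0(w_q)\|<\varepsilon$. Then choose $z$ near $0$, with $\operatorname{Im}z>0$, so that $\|\phi_z(w_{q'})-w_{q'}\|<\varepsilon$. Left multiplication by $\phi_z(w_{q'})$ is bounded below by $\kappa/2$, so \eqref{eq:interior} gives
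\[
\phi_1(w_q)=\phi_z(w_{q'})x,\qquad\|x\|\le2\|w_q\|/\kappa.
\]
Therefore $\|\gamma_\chi(w_q)-w_{q'}x\|\le2\varepsilon+2\varepsilon\|w_q\|/\kappa$. As $w_{q'}\calT$ is closed, \eqref{eq:almost} follows.
\end{proof}

\begin{lem}\label{lem:infty}
We have $\calI^\infty=(\calI')^\infty$, and $E$ is injective on $B$.
\end{lem}

\begin{proof}
A closed ideal $J$ in a C*-algebra is spanned by $N$-fold products of its elements, for every $N$. Let $q\in Q_0$ be nonzero, and take $J=A\cap w_q\calT$. Then $J\subseteq w_{Nq}\calT$ for all $N$, so $J=\{0\}$ by \eqref{eq:pure}. By Lemma \ref{lem:divisible}, $E(w_q)\in J$, so $w_q\in\calI$. Since $q$ is a sum of arbitrarily many nonzero elements of $Q_0$, we get $w_q\in\calI^\infty$. Thus $(\calI')^\infty\subseteq\calI^\infty$, and equality follows by symmetry.

Now take $J=B\cap\calI$. Then $J\subseteq\calI^\infty\subseteq\calI'$, so $J=\{0\}$.
\end{proof}

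Recall that $\gamma'_\zeta$, for $\zeta\in\overline\D$, multiplies $w_qb$ by $\zeta^{|q|}$. At $\zeta=0$, the range of $\gamma'_0-E'$ lies in $(\calI')^\infty$, so Lemma \ref{lem:infty} gives $E\gamma'_0=EE'$.

\begin{lem}\label{lem:homotopy}
For each atom $\mathbf j$ of $P$, we have $r(EE'(v_j))<1$. The map $\zeta\mapsto E\gamma'_\zeta$ extends to a norm holomorphic function on a neighbourhood of $\overline\D$, and
\[
\psi_\zeta=E\gamma'_\zeta|_A
\]
is an algebra automorphism of $A$ for every $\zeta\in\overline\D$.
\end{lem}

\begin{proof}
The function $h(\zeta)=E\gamma'_\zeta(v_j)$ is continuous on $\overline\D$ and holomorphic on $\D$, with $\|h(\zeta)^N\|\le C$ for all $N$. As $h(1)=0$, we have $\|h\|\le1/2$ on an arc of $\T$ of normalized length $\delta>0$. Since $\log\|h^N\|$ is subharmonic, $\|h(0)^N\|\le C2^{-\delta N}$. This proves the first claim.

By symmetry, $r(E'E(w_l))<1$ for each atom $\mathbf l$ of $Q$, and $E'$ is injective on $A$. So $r(E(w_l))<1$ by (Q1). Hence there is $\rho<1$ with $\|E(w_q)\|\le C\rho^{|q|}$ for $q\in\Z_+^m$. All other $E(w_q)$ vanish, by Lemma \ref{lem:infty}. Therefore
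\[
E\gamma'_\zeta=\sum_{q\in\Z_+^m}\zeta^{|q|}\,EE'_q,\qquad\|EE'_q\|\le C\rho^{|q|},
\]
which proves the second claim.

The set of $\zeta\in\overline\D$ for which $\psi_\zeta$ is invertible is open, and contains $1$. On this set, $\|\psi_\zeta^{-1}\|\le\|\psi_\zeta\|\le C$ by (Q1). So the set is also closed, and it is all of $\overline\D$.
\end{proof}

\begin{lem}\label{lem:centre}
There is a bounded homomorphism $\varphi:\calT\to A$ with $\varphi|_A=\id$ and $\ker\varphi=\calI'$. The elements $c_j=\varphi(v_j)$ satisfy
\[
\|c_j\|<1,\qquad ac_j=c_j\alpha_j(a),\qquad\alpha_p(c_j)=c_j\ \text{ whenever }p\wedge\mathbf j=0.
\]
\end{lem}

\begin{proof}
Let $\varphi_\zeta=\psi_\zeta^{-1}E\gamma'_\zeta$, a homomorphism that fixes $A$. Take $\varphi=\varphi_0=\psi_0^{-1}EE'$. Its kernel is $\calI'$, by Lemma \ref{lem:infty}. For every $\zeta$, the elements $c_j(\zeta)=\varphi_\zeta(v_j)$ commute with each other and satisfy $ac_j(\zeta)=c_j(\zeta)\alpha_j(a)$. This relation and its adjoint show that $c_jc_j^\ast$ is central. Hence $c_j^N(c_j^N)^\ast=(c_jc_j^\ast)^N$, and $\|c_j\|=r(c_j)<1$ by Lemma \ref{lem:homotopy}.

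The functions $c_j(\zeta)$ are holomorphic near $\overline\D$, and $c_j(1)=0$. So it is enough to prove that $\alpha_p(c_j(\zeta))=c_j(\zeta)$ for $\zeta\in\T$ near $1$, when $p\in P_0$ or $p$ is an atom other than $\mathbf j$. Fix such a $\zeta$, and suppress it from the notation. Put
\[
\calK=\ker\varphi_\zeta=(\gamma'_\zeta)^{-1}(\calI),\qquad y_j=v_j-c_j\in\calK.
\]

Let $p\in P_0$. We have $\calI v_p\calT\subseteq(v_p\calT)\calI$, and $\gamma'_\zeta$ preserves $v_p\calT$ by the symmetric form of Lemma \ref{lem:divisible}. Hence $\calK v_p\subseteq v_p\calK$. Since $y_jv_p=v_p(v_j-\alpha_p(c_j))$, it follows that $v_j-\alpha_p(c_j)\in\calK$. Applying $\varphi_\zeta$ gives $\alpha_p(c_j)=c_j$.

Let $k\ne j$, and put $d=\alpha_k(c_j)-c_j$ and $d'=\alpha_j(c_k)-c_k$. Then $c_kd=c_jc_k-c_kc_j=0$, and likewise $c_jd'=0$. Expanding, we get
\[
y_ky_j-y_jy_k=v_kd-v_jd'=y_kd-y_jd'.
\]
Apply $\gamma'_\zeta$. The left side lands in $\calI^2$, so its Fourier coefficients at the atoms vanish. Write $E_{\mathbf l}\gamma'_\zeta(y_k)=v_lb_{lk}$, and similarly for $y_j$. As $\gamma'_\zeta(y_k)$ and $\gamma'_\zeta(y_j)$ lie in $\calI$, we obtain
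\[
\begin{pmatrix}b_{kk}&b_{kj}\\b_{jk}&b_{jj}\end{pmatrix}\begin{pmatrix}\psi_\zeta(d)\\-\psi_\zeta(d')\end{pmatrix}=0.
\]
When $\zeta\to1$, we have $\gamma'_\zeta(y_l)\to v_l$, so this matrix tends to the identity. For $\zeta$ near $1$ it is invertible, and so $d=0$.
\end{proof}

\begin{lem}\label{lem:mobius}
There is an isometric automorphism $M$ of $A\nctimes_\alpha P$ with $M(\calI)=\calI'$.
\end{lem}

\begin{proof}
Work in the Fock representation. Fix $j$, and let $c=c_j$ be as in Lemma \ref{lem:centre}. By (Q5), $V=M_c(v_j)$ is a contraction in $\calT$. The element $cc^\ast$ commutes with $A$, while $c^\ast c$ and $c^\ast v_j$ commute with $\alpha_j(A)$. Also $a(v_j-c)=(v_j-c)\alpha_j(a)$. So $aV=V\alpha_j(a)$. If $p\wedge\mathbf j=0$, then $\alpha_p(c)=c$, so both $v_p$ and $v_p^\ast$ commute with $c$ and $c^\ast$. They also commute with $v_j$, and hence with $V$.

It follows that $T_{k\mathbf j+p}=V^kv_p$, for $k\ge0$ and $p\wedge\mathbf j=0$, forms a Nica-covariant pair with the inclusion of $A$. We obtain a contractive endomorphism of $\calT$ that sends $v_j$ to $V$, and fixes $A$ and each $v_p$ with $p\wedge\mathbf j=0$. By (Q5), the same construction with $-c$ gives its inverse.

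Let $M$ be the composite of these automorphisms over all $j$. Then $\varphi M(v_j)=M_{c_j}(c_j)=0$. For nonzero $p\in P_0$, we have $M(v_p)=v_p\in\calI^\infty\subseteq\calI'$, so $\varphi M(v_p)=0$. Hence $\varphi M=E$, and $M(\calI)=\ker\varphi=\calI'$.
\end{proof}

We replace $\Phi$ by $\Phi\circ M$, and so assume that $\calI=\calI'$. The next step uses a coarser grading. Give $v_pa$ the degree $(|p|,p^0)\in\Z\oplus G_0$. The compact group $\Gamma=\T\times\widehat{G_0}$ acts accordingly, through $\gamma$. Let $\calT_\mu$ be its spectral subspaces and $F_\mu$ its Fourier projections. Define $\Gamma'$, $\calT'_\nu$, and $F'_\nu$ in the same way from the second system.

\begin{lem}\label{lem:linearize}
Suppose $\calI=\calI'$. There is a bounded automorphism $\Theta$ of $\calT$ with $\Theta(\calI)=\calI$, such that $\Theta\gamma_\chi\Theta^{-1}$ commutes with $\gamma'_\eta$ for all $\chi\in\Gamma$ and $\eta\in\Gamma'$.
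\end{lem}

\begin{proof}
Order $\Z\oplus G_0$ by declaring $(k,g)\succeq0$ if $g\in P_0\setminus\{0\}$, or if $g=0$ and $k\ge0$. Let $\calT_{\succeq\mu}$ be the closed span of the $\calT_{\mu'}$ with $\mu'\succeq\mu$. Leading terms multiply:
\begin{equation}\label{eq:leading}
F_{\mu+\mu'}(xy)=F_\mu(x)F_{\mu'}(y)\qquad(x\in\calT_{\succeq\mu},\ y\in\calT_{\succeq\mu'}).
\end{equation}
For $\mu=(k,s)\in\Z_+\oplus P_0$, we have $\calT_{\succeq\mu}=v_s\calI^k$ by \eqref{eq:sums}. This is $\Gamma'$-invariant, by Lemma \ref{lem:divisible} and the equality $\calI=\calI'$. Symmetrically, each $\calT'_{\succeq\nu}$ is $\Gamma$-invariant.

For $\eta\in\Gamma'$, define a uniformly bounded family of operators by
\[
\tau_\eta(x)=\int_\Gamma\gamma_\chi^{-1}\gamma'_\eta\gamma_\chi(x)\,d\chi.
\]
On $\calT_\mu$, this is the leading term $F_\mu\gamma'_\eta(x)$. By \eqref{eq:leading}, $\tau_\eta$ is multiplicative. The difference $\gamma'_\eta(x)-\tau_\eta(x)$ lies in the closed span of the spaces $\calT_{\succeq\mu'}$ with $\mu'\succ\mu$, which is $\Gamma'$-invariant and annihilated by $F_\mu$. Hence $\tau_{\eta'}\tau_\eta=\tau_{\eta'\eta}$. So $\tau$ is a continuous action of $\Gamma'$ that commutes with the action of $\Gamma$. The joint spectral subspaces are
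\[
U_{\mu,\nu}=\{x\in\calT_\mu: F_\mu F'_\nu x=x\}.
\]
They have dense span, and $U_{\mu,\nu}U_{\mu',\nu'}\subseteq U_{\mu+\mu',\nu+\nu'}$. Also $U_{\mu,\nu}\subseteq\calT'_{\succeq\nu}$, as the latter is invariant under $F_\mu$.

Now define the bounded operator
\[
\Theta(x)=\int_{\Gamma'}(\gamma'_\eta)^{-1}\tau_\eta(x)\,d\eta.
\]
On $U_{\mu,\nu}$ it equals $F'_\nu$, so it is multiplicative by the primed form of \eqref{eq:leading}. Interchanging the two systems gives a bounded operator $\Theta'$, which equals $F_\mu$ on
\[
U'_{\mu,\nu}=\{y\in\calT'_\nu:F'_\nu F_\mu y=y\}.
\]
The maps $F'_\nu$ and $F_\mu$ are mutually inverse bijections between $U_{\mu,\nu}$ and $U'_{\mu,\nu}$. So $\Theta$ is an automorphism with inverse $\Theta'$. On $U'_{\mu,\nu}$, both $\Theta\gamma_\chi\Theta^{-1}$ and $\gamma'_\eta$ act by scalars, and so they commute on $\calT$. Finally, since $\calI=\calI'$, a nonzero $U_{\mu,\nu}$ has $\mu=0$ if and only if $\nu=0$. This gives $\Theta(\calI)=\calI$.
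\end{proof}

After replacing $\Phi$ by $\Phi\circ\Theta$, we may assume that $\calI=\calI'$ and that the actions of $\Gamma$ and $\Gamma'$ commute. Each $\calT_\mu$ is then the closed span of its $\Gamma'$-homogeneous elements. A nonzero element of $A$ lies outside $\calI$, so if it is $\Gamma'$-homogeneous it has degree $0$. A nonzero element of $\bigoplus_jv_jA$ lies in $\calI\setminus\calI^2$, so if it is $\Gamma'$-homogeneous it has degree $(1,0)$. With symmetry, we conclude that
\begin{equation}\label{eq:linear}
A=B,\qquad\bigoplus_{j=1}^nv_jA=\bigoplus_{l=1}^mw_lB.
\end{equation}
It remains to separate the discrete directions. Adjoints of elements of $A=B$ now refer to the involution of $A$.

\begin{lem}\label{lem:nomix}
If \eqref{eq:linear} holds, then $E'_{\mathbf l}(v_j)\in v_jA$ for all $j$ and $l$.
\end{lem}

\begin{proof}
Fix $l$, and write $\pi=E'_{\mathbf l}$ and $\pi(v_j)=\sum_kv_kd_{kj}$. For $s\in\R$, let $\Psi_s$ be the gauge automorphism of the second system that multiplies $w_l$ by $e^{is}$ and fixes the other directions. Then $\Psi_s$ fixes $A$, and
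\[
\Psi_s(v_j)=v_j+(e^{is}-1)\pi(v_j).
\]
Fix $k\ne j$, and put $t=d_{kj}$. We must show that $t=0$. Since $\pi$ is an $A$-bimodule map, $\alpha_k(a)t=t\alpha_j(a)$. The elements $\Psi_s(v_j)$ and $\Psi_s(v_k)$ commute. Differentiating at $s=0$ gives
\[
\pi(v_j)v_k+v_j\pi(v_k)=\pi(v_k)v_j+v_k\pi(v_j),
\]
and the coefficient of $v_k^2$ shows that $\alpha_k(t)=t$.

Put $h=tt^\ast$, $x=v_jt^\ast$, and $y=v_kh$. Then $ax=x\alpha_k(a)$ for $a\in A$, and $x$ commutes with $v_k$. As $h$ is $\alpha_k$-fixed, it commutes with $x$ and $v_k$. So $x$ and $y$ commute. From $x^\ast x=h$ we get $(x^N)^\ast x^N=h^N$, and therefore
\begin{equation}\label{eq:norms}
\|x\|=\|t\|,\qquad\|x^{N-1}y\|=\|t\|^{N+1}.
\end{equation}

Let $\kappa$ be the gauge automorphism of the first system that changes the sign of $v_j$ and fixes the other directions. Let $\rho$ be the endomorphism given by the semicharacter that kills the atoms other than $\mathbf j$ and $\mathbf k$, and is $1$ on the remaining generators. The homomorphisms $\Lambda_s=\rho\,\Psi_s\,\kappa\,\Psi_{-s}\,\kappa$ fix $A$ and have norm at most $C$, independently of $s$. In the first order expansion of $\Lambda_s(v_j)$, the terms $v_jd_{jj}$ cancel and the others double. Thus
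\[
\Lambda_s(x)=x+2isy+O(s^2).
\]

Suppose $t\ne0$. Fix $K>0$, put $s=K/N$, and let $N\to\infty$. We have $\|\Lambda_s(x)^N\|\le C\|t\|^N$, and
\[
\|\Lambda_s(x)^N-(x+2isy)^N\|\le N\cdot O(s^2)\cdot\big(\|t\|+O(s)\big)^{N-1}=\|t\|^N\cdot O(1/N).
\]
The Fourier coefficient of $(x+2isy)^N$ at $(N-1)\mathbf j+\mathbf k$ is $2iKx^{N-1}y$. By \eqref{eq:norms}, it has norm $2K\|t\|^{N+1}$. Hence $2K\|t\|\le C$ for every $K$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
Correct $\Phi$ by Lemmas \ref{lem:mobius} and \ref{lem:linearize}, so that $\Gamma$ and $\Gamma'$ commute and \eqref{eq:linear} holds. It suffices to show that each $v_pA$ is invariant under the gauge action of $\widehat H$. For atoms, this is Lemma \ref{lem:nomix}.

Let $p\in P_0$. Then $v_pA=\calT_{(0,p)}$ is the closed span of its $\Gamma'$-homogeneous elements. It meets the closed ideal generated by $\bigoplus_jv_jA=\bigoplus_lw_lB$ only in $0$. So each of these homogeneous elements lies in some $w_qB$ with $q\in Q_0$, where $\widehat H$ acts by scalars. Hence $v_pA$ is invariant. The general case follows by taking products.
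\end{proof}

\section{The Case \texorpdfstring{$P=\Z_+^n$}{P=Zn+}}\label{sec:Zn}

The semigroup $\Z_+$ has no nontrivial automorphisms, so it has no nontrivial reparametrizations. A cocycle over $\Z_+$ is determined freely by one unitary. So Theorem \ref{thm:main} takes the following form.

\begin{cor}\label{cor:Z}
Let $\alpha$ and $\beta$ be unital $\ast$-endomorphisms of unital C*-algebras $A$ and $B$. Then $A\times_\alpha\Z_+$ and $B\times_\beta\Z_+$ are isomorphic as algebras if and only if there are a $\ast$-isomorphism $\theta:A\to B$ and a unitary $u\in B$ with $\theta\alpha\theta^{-1}=u^\ast\beta(\cdot)u$.
\end{cor}

An isomorphism $\Z_+^n\to\Z_+^m$ exists only when $n=m$, and is a permutation of the atoms. A reparametrization is therefore the same as an $n\times n$ matrix $(f_{jl})$ of $\beta$-fixed projections, whose rows and columns sum to $1$, such that $f_{jl}$ commutes with $\beta_l(B)$. Indeed, such a matrix has commuting entries and so determines permutations $\sigma_\omega$. The indicator function of $\{\omega:\sigma_\omega(p)=q\}$ is a polynomial in the $f_{jl}$ with $\mathbf l\le q$, and so commutes with $\beta_q(B)$.

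\begin{cor}\label{cor:Zn}
The algebras $A\nctimes_\alpha\Z_+^n$ and $B\nctimes_\beta\Z_+^m$ are isomorphic if and only if $n=m$, and there are a $\ast$-isomorphism $\theta:A\to B$, a matrix $(f_{jl})$ as above, and unitaries $u_1,\dots,u_n\in B$, such that
\[
\theta\alpha_j\theta^{-1}=u_j^\ast\beta_j^f(\cdot)u_j,\qquad\beta^f_k(u_j)u_k=\beta^f_j(u_k)u_j,
\]
where $\beta^f_j=\sum_lf_{jl}\beta_l(\cdot)$.
\end{cor}

For commutative coefficients the cocycle can be taken to be trivial, and we obtain a higher rank form of the theorem in \cite{DK} for compact spaces.

\begin{cor}\label{cor:classical}
Let $\varphi_1,\dots,\varphi_n$ and $\psi_1,\dots,\psi_n$ be commuting continuous self-maps of compact Hausdorff spaces $X$ and $Y$, respectively. Then $C(X)\nctimes\Z_+^n$ and $C(Y)\nctimes\Z_+^n$ are isomorphic as algebras if and only if there are a homeomorphism $h:X\to Y$ and a partition of $Y$ into invariant clopen sets $Y_\sigma$, possibly empty and indexed by the permutations of $\{1,\dots,n\}$, such that
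\[
h\varphi_jh^{-1}=\psi_{\sigma(j)}\quad\text{on }Y_\sigma,\qquad 1\le j\le n.
\]
\end{cor}

\section{Applications and Examples}\label{sec:applications}

\subsection{Minimal Systems and the C*-envelope}

A system is \textbf{minimal} if it has no nontrivial invariant closed ideals.

\begin{cor}\label{cor:minimal}
In the setting of Theorem \ref{thm:main}, suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\beta$ is minimal;
\item[(b)] $\beta$ is injective and fixes no nontrivial central projection;
\item[(c)] $B$ has no nontrivial projections.
\end{itemize}
Then the semicrossed products are isomorphic as algebras if and only if $\alpha$ is cocycle conjugate to $p\mapsto\beta_{\sigma(p)}$ for some isomorphism $\sigma:P\to Q$.
\end{cor}

\begin{proof}
It is enough to show that each entry of a reparametrization is $0$ or $1$. This is clear under (c). Under (b), we have $\beta_q(f_{p,q}b-bf_{p,q})=0$ for all $b$, so $f_{p,q}$ is central and fixed. Condition (a) implies (b), since $\ker\beta_q$ is a proper invariant ideal, and a fixed central projection generates an invariant ideal.
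\end{proof}

An order isomorphism between subgroups of $\R$ is multiplication by a positive scalar. So, for minimal systems over $\Q_+$ or $\R_+$, the algebra determines the action up to cocycle conjugacy and a change in the unit of time.

An algebraic isomorphism of operator algebras does not in general extend to the C*-envelopes. Nevertheless, part (ii) of Theorem \ref{thm:main} shows that the envelope computed in \cite{DFK,Humeniuk} depends only on the underlying algebra.

\begin{cor}\label{cor:envelope}
Over admissible groups, algebraically isomorphic Nica-covariant semicrossed products have $\ast$-isomorphic C*-envelopes. Consequently the crossed products in which \cite{Humeniuk} realizes these envelopes as full corners are Morita equivalent.
\end{cor}

\subsection{Sharpness}

In higher rank, the cocycle identity in \eqref{eq:cocycle} is a real restriction.

\begin{eg}
Let $\alpha_1$ and $\alpha_2$ act on $M_2$ by conjugation by two anticommuting unitaries. Each $\alpha_p$ is inner, but $\alpha$ is not implemented by commuting unitaries, so it is not cocycle conjugate to the trivial action. By Corollary \ref{cor:minimal}, $M_2\nctimes_\alpha\Z_+^2$ is not isomorphic as an algebra to $M_2(A(\D^2))$.
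\end{eg}

The next example shows that Theorem \ref{thm:main} is false without the archimedean hypothesis, even for isometric isomorphisms and finite minimal systems.

\begin{eg}\label{eg:lex}
Order $G=\Z^2$ lexicographically, with cone
\[
P=\{(a,b):b>0\}\cup\{(a,0):a\ge0\}.
\]
Let $A=C((\Z/2)^2)$, and let $\alpha$ be the action of $G$ by translation. Write $U$ and $V$ for the unitaries of $A\rtimes_\alpha G$ that implement $(1,0)$ and $(0,1)$. Let $e$ be the indicator function of $\{(s,t):t=1\}$, which commutes with $U$, and put
\[
W=V(1-e+eU).
\]
This unitary commutes with $U$, normalizes $A$, and implements the permutation $(s,t)\mapsto(s+t,t+1)$, which has order $4$. So $U$ and $W$ implement a second action $\beta$ of $G$. The assignment $V\mapsto W$, fixing $A$ and $U$, defines a $\ast$-isomorphism $A\rtimes_\beta G\to A\rtimes_\alpha G$, whose inverse comes from the formula $V=W(1-e+eU^\ast)$.

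For each $b>0$, the spaces $\sum_{a\in\Z}W^bU^aA$ and $\sum_{a\in\Z}V^bU^aA$ are equal. For automorphic actions, the semicrossed product is the subalgebra of the crossed product generated by $A$ and the positive cone \cite[Theorem 4.2.12]{DFK}. Hence $A\nctimes_\alpha P$ and $A\nctimes_\beta P$ are completely isometrically isomorphic. Both systems are minimal, so any reparametrization is given by a single automorphism of $P$. But every $\alpha_p$ has order at most $2$, while $\beta_{(0,1)}$ has order $4$. As $A$ is commutative, condition (iii) of Theorem \ref{thm:main} fails.
\end{eg}

\begin{rem}
Among lattice ordered groups of finite rank, Theorem \ref{thm:main} covers all the archimedean ones. In infinite rank it leaves out some archimedean groups, such as the direct sum of infinitely many copies of $\Z$ and the group of continuous integer valued functions on the Cantor set. The proof of Lemma \ref{lem:homotopy} uses that there are finitely many atoms, and that of Lemma \ref{lem:divisible} uses almost divisibility. We do not know whether the theorem holds for these groups. We also have not treated nonunital systems.
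\end{rem}

\end{document}
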